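\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{A line-counting dual for every $\Lambda$-asymmetric Moran model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
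In the $\Lambda$-asymmetric Moran model two types compete, each with its own reproduction measure. Gonz\'alez Casanova, Kurt and P\'erez constructed an ancestral selection graph and a dual line-counting process when the two measures are stochastically ordered. We remove this hypothesis. For an arbitrary pair of measures we construct a dual Markov chain on the integers, with explicit rates and upward jumps of size one, and we couple it with the genealogy of the population. The duality function is a sampling probability for a sample whose ranks rise and fall in a prescribed pattern. In the ordered case we recover the known duality. The construction extends to large population limits with arbitrary jump measures, diffusion coefficients and drift, and the limiting dual never explodes. As an application we decide exactly when the less fit type can fixate, including the critical case, and we give a convergent formula for its fixation probability. Every derivative of this probability has a constant sign, which we identify.
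\end{abstract}

\maketitle

\section{Introduction}

Many questions about the future composition of a population are best answered by looking into its past. In the presence of selection the standard device is the ancestral selection graph of Krone and Neuhauser \cite{KN}. Much of its usefulness comes from one fact: the number of potential ancestors of a sample is a Markov chain on the integers, and this chain is dual to the frequency process. Fixation probabilities can then be read off from its stationary distribution.

Building on work of Etheridge, Griffiths and Taylor \cite{EGT}, Gonz\'alez Casanova, Kurt and P\'erez \cite{GKP} carried this picture over to two types $\oplus$ and $\ominus$ with different skewed offspring distributions, described by measures $\Lambda^\oplus$ and $\Lambda^\ominus$. Their graph, duality and scaling limits rest on a monotone coupling, and so on the hypothesis
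\begin{equation}\label{eq:order}
\Lambda^\ominus[y,1]\le\Lambda^\oplus[y,1]\qquad\text{for all }y\in[0,1].
\end{equation}
This excludes a comparison of obvious interest, in which one type reproduces rarely and massively and the other often and moderately. Is there still a line-counting process when neither strategy dominates the other?

Several partial answers are known. Caballero, Gonz\'alez Casanova and P\'erez \cite{CGP} construct the infinite population processes for unordered mechanisms. They obtain a moment dual under conditions which make its rates nonnegative. Baake, Cordero and Dopmeyer \cite{BCD} give a genealogical derivation of such a duality for types with different offspring variances, a situation that goes back to Gillespie \cite{Gill}. For models in which both types share one neutral reproduction measure, selection acting in both directions has been treated by Bernstein duality \cite{CHS,CHV2} and by Siegmund duality \cite{CHV1}. These duals take values in a space of coefficient vectors and in $[0,1]$, respectively. We are not aware of an integer-valued dual for the present model in the cases where neither type frequency has a moment dual.

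In this paper we show that such a dual always exists. The classical duality function is the probability that all members of a sample have type $\ominus$. If individuals are ranked with type $\ominus$ at the bottom, this is the probability that the first member of a \emph{decreasing} sample has type $\ominus$. We replace decreasing samples by samples which go down or up at step $n$ according to the sign of
\[
\phi(n)=\int_{[0,1]}\big(1-(1-y)^n\big)\,(\Lambda^\oplus-\Lambda^\ominus)(dy).
\]
With this change all rates of the dual become nonnegative, whatever the two measures are (Theorem \ref{thm:duality}). The same holds in the large population limit, under no assumption beyond finite second moments (Theorem \ref{thm:limit}). We use the dual to extend the fixation threshold of Foucart \cite{Fou} and Griffiths \cite{Gri} to unequal reproduction measures, and to write the fixation probability $p$ as a mixture of explicit polynomials. When $p$ is nontrivial, its $m$-th derivative has the sign of $\phi(1)\cdots\phi(m-1)$ throughout $(0,1)$ (Theorem \ref{thm:fix}). The resulting formula converges also in ordered examples where the series proposed in \cite{GKP} does not.

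The polynomials that we use are Abel--Goncharov polynomials with nodes in $\{0,1\}$. They are classical in Bernstein's theory of functions whose derivatives have constant signs, see \cite{Boas}. The link between duality and invariant cones of functions is explained in \cite{JK}, and duality based on monotonicity of a fixed higher order is studied in \cite{Kol}. The coupling of the dual with the genealogy uses the intertwining construction of Diaconis and Fill \cite{DF}.

Section \ref{sec:model} recalls the model, and Section \ref{sec:graph} gives a graphical construction that needs no order. The ancestral process and the duality are the subject of Section \ref{sec:dual}. We turn to scaling limits in Section \ref{sec:limit} and to fixation in Section \ref{sec:fix}. Two proofs are deferred to the appendices.

\section{The $\Lambda$-asymmetric Moran model}\label{sec:model}

Fix $N\ge2$, write $[N]=\{1,\dots,N\}$, and let $\Lambda^\oplus,\Lambda^\ominus$ be arbitrary finite measures on $[0,1]$. Integrals without limits are taken over $[0,1]$.

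\begin{defn}[\cite{GKP}]
In a population of size $N$, each individual of type $\tau\in\{\oplus,\ominus\}$ has reproduction events of strength $y$ at rate $N^{-1}\Lambda^\tau(dy)$. At such an event each other individual is replaced, independently with probability $y$, by an offspring of type $\tau$.
\end{defn}

The frequency $X^N$ of type $\ominus$ is a Markov chain on $E_N=\{0,1/N,\dots,1\}$ with generator
\begin{align}
\cB^Nf(x)={}&x\int\E\big[f\big(x+\tfrac1N\Bin(N(1-x),y)\big)-f(x)\big]\Lambda^\ominus(dy)\notag\\
&+(1-x)\int\E\big[f\big(x-\tfrac1N\Bin(Nx,y)\big)-f(x)\big]\Lambda^\oplus(dy).\label{eq:BN}
\end{align}
For integers $n\ge0$ put
\[
\psi^\tau(n)=\int\big(1-(1-y)^n\big)\Lambda^\tau(dy),\qquad\phi(n)=\psi^\oplus(n)-\psi^\ominus(n).
\]
In particular $\phi(0)=0$. Condition \eqref{eq:order} implies $\phi\ge0$, but in general $\phi$ changes sign.

It is convenient to work with polynomials. The Bernstein operator $\cK f(x)=\E f(\Bin(N,x)/N)$ maps the functions on $E_N$ bijectively onto the polynomials of degree at most $N$. For any polynomial $F$ let
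\[
F_\ominus(x)=F(x)+\tfrac{1-x}{N}F'(x),\qquad F_\oplus(x)=F(x)-\tfrac xNF'(x),
\]
and
\begin{align}
\cL_NF(x)={}&x\int\big[F_\ominus(x+y(1-x))-F_\ominus(x)\big]\Lambda^\ominus(dy)\notag\\
&+(1-x)\int\big[F_\oplus(x-yx)-F_\oplus(x)\big]\Lambda^\oplus(dy).\label{eq:LN}
\end{align}
Here we also allow $N=\infty$, with $1/N=0$. The polynomial $\cL_NF$ vanishes at $0$ and at $1$.

\begin{lem}\label{lem:der}
For $N<\infty$ we have $\cK\cB^N=\cL_N\cK$. For $N\le\infty$ and $m\ge1$, with $\theta_m=1-\frac{m-1}N$,
\begin{align}
(\cL_NF)^{(m)}(0)={}&m\theta_m\phi(m-1)F^{(m-1)}(0)
-\Big[\tfrac mN\Lambda^\ominus[0,1]+\big(1-\tfrac mN\big)\psi^\oplus(m)\Big]F^{(m)}(0)\notag\\
&+m\int(1-y)^{m-1}\Big[\theta_m\int_0^yF^{(m)}(u)\,du+\tfrac{1-y}{N}F^{(m)}(y)\Big]\Lambda^\ominus(dy).\label{eq:der}
\end{align}
\end{lem}

\begin{proof}
Let $F=\cK f$, and give each individual type $\ominus$ independently with probability $x$. Let $g_\tau(x)$ be the expectation of $f$ given that a designated individual has type $\tau$. Then $F=xg_\ominus+(1-x)g_\oplus$ and $F'=N(g_\ominus-g_\oplus)$, so $g_\tau=F_\tau$. If the designated individual reproduces with strength $y$, the types of the others remain independent. Their parameter becomes $x+y(1-x)$ if $\tau=\ominus$ and $x-yx$ if $\tau=\oplus$. This proves the first claim.

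Write \eqref{eq:LN} as $xa(x)+(1-x)b(x)$. Its $m$-th derivative at $0$ is $ma^{(m-1)}(0)+b^{(m)}(0)-mb^{(m-1)}(0)$. We have
\begin{gather*}
b^{(j)}(0)=-\big(1-\tfrac jN\big)\psi^\oplus(j)F^{(j)}(0),\\
a^{(m-1)}(0)=\int\big[(1-y)^{m-1}F_\ominus^{(m-1)}(y)-F_\ominus^{(m-1)}(0)\big]\Lambda^\ominus(dy),\\
F_\ominus^{(m-1)}(y)=\theta_m\Big(F^{(m-1)}(0)+\int_0^yF^{(m)}(u)\,du\Big)+\tfrac{1-y}NF^{(m)}(y).
\end{gather*}
Collecting terms gives \eqref{eq:der}.
\end{proof}

\section{The ranked ancestral graph}\label{sec:graph}

We now construct the model on a graph that does not depend on the types. No coupling of the two measures is needed, because we keep the individuals ranked from $1$ to $N$.

\begin{defn}
For $\tau\in\{\oplus,\ominus\}$, $i\in[N]$ and $B\subset[N]\setminus\{i\}$, let events $(\tau,i,B)$ occur according to independent Poisson processes of rates
\[
\frac1N\int y^{|B|}(1-y)^{N-1-|B|}\Lambda^\tau(dy).
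\]
At such an event, offspring of the individual of rank $i$ replace the individuals with ranks in $\{j\in B:j>i\}$ if $\tau=\ominus$, and those with ranks in $\{j\in B:j<i\}$ if $\tau=\oplus$. The population is then ranked anew: survivors keep their order, and offspring are placed next to their parent. We call the resulting genealogy the \emph{ranked ancestral graph}.
\end{defn}

Fix $T>0$ and pick the individual of rank $R_0$ at time $T$. For $t\le T$ let $R_t$ be the rank of its ancestor at time $T-t$. Since $R$ is obtained by composing independent, identically distributed maps at Poisson times, it is a Markov chain on $[N]$.

\begin{prop}\label{prop:graph}
At time $0$ give type $\ominus$ to the ranks $1,\dots,Nx$ and type $\oplus$ to the others, and let types be inherited. Then type $\ominus$ always occupies the lowest ranks, its frequency $X^N$ has generator \eqref{eq:BN}, and almost surely
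\begin{equation}\label{eq:siegmund}
\{R_0\le NX^N_T\}=\{R_t\le NX^N_{T-t}\}.
\end{equation}
\end{prop}

\begin{proof}
At each event the map from the new rank of an individual to the old rank of its ancestor is nondecreasing. This gives the first claim. Suppose that $k$ individuals have type $\ominus$. An event $(\ominus,i,B)$ with $i\le k$ increases $k$ by $|\{j\in B:j>k\}|$. If $i>k$, it only replaces $\oplus$ by $\oplus$. Likewise, an event $(\oplus,i,B)$ decreases $k$ by $|\{j\in B:j\le k\}|$ if $i>k$, and leaves $k$ unchanged otherwise. These are the rates in \eqref{eq:BN}. Both sides of \eqref{eq:siegmund} say that the chosen line has type $\ominus$.
\end{proof}

Identity \eqref{eq:siegmund} is a pathwise Siegmund duality, analogous to the one in \cite{CHV1}. We show next that, for suitable initial laws, $R$ is governed by a chain that counts sample members.

\section{Sampling function, ancestral process and duality}\label{sec:dual}

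Let $\sigma=(\sigma_j)_{j\ge1}$ be a sequence of signs $\pm1$. A vector $(u_1,\dots,u_n)$ is \emph{$\sigma$-ordered} if $\sigma_j(u_j-u_{j+1})>0$ for all $j<n$.

\begin{defn}
For $n\in[N]$ let $(I_1,\dots,I_n)$ be uniformly distributed on the $\sigma$-ordered vectors of distinct elements of $[N]$. We put $L(n,r)=\P(I_1=r)$ and define the \emph{sampling function}
\[
S(x,n)=\P(I_1\le Nx),\qquad x\in E_N.
\]
For $n\in\N$ let $\cP_n$ be the set of $\sigma$-ordered vectors in $[0,1]^n$ and $w_n$ its volume. For $(U_1,\dots,U_n)$ uniform on $\cP_n$ we put
\[
G_n(x)=\P(U_1\le x),\qquad x\in[0,1].
\]
\end{defn}

Always $S(x,1)=G_1(x)=x$. If $\sigma\equiv1$, then $I_1$ and $U_1$ are maxima. In that case $G_n(x)=x^n$, and $S$ is the classical function $S_0(x,n)=\binom{Nx}n/\binom Nn$. In general
\begin{equation}\label{eq:KS}
\cK S(\cdot,n)=G_n.
\end{equation}
To see this, take $N$ independent uniform variables and condition the first $n$ to be $\sigma$-ordered. Their ranks are distributed as $(I_1,\dots,I_n)$ and are independent of the order statistics. The first variable is at most $x$ if and only if its rank is at most the number of variables in $[0,x]$.

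To compute with $G_n$, let $V_{n,n}=1$, let $V_{m,n}=0$ for $m>n$ and for $m=0$, and for $1\le m<n$ let
\[
V_{m,n}(u)=\int_0^uV_{m+1,n}(v)\,dv\quad\text{if }\sigma_m=1,\qquad
V_{m,n}(u)=\int_u^1V_{m+1,n}(v)\,dv\quad\text{if }\sigma_m=-1.
\]
For $1\le m\le n$ the polynomial $V_{m,n}$ is monotone on $[0,1]$ and positive on $(0,1)$. By Fubini's theorem,
\begin{equation}\label{eq:V}
w_n=\int_{\cP_m}V_{m,n}(u_m)\,du\quad(m\le n),\qquad G_n^{(m)}=\chi_m\frac{V_{m,n}}{w_n}\quad(m\ge1),
\end{equation}
where $\chi_m=\sigma_1\cdots\sigma_{m-1}$. Put
\[
(e_m,\tau_m)=\begin{cases}(0,\ominus)&\text{if }\sigma_m=1,\\(1,\oplus)&\text{if }\sigma_m=-1,\end{cases}
\qquad v_{m,n}(y)=V_{m,n}(|e_m-y|).
\]
Then $V_{m,n}(e_m)=1_{\{m=n\}}$. Since $G_n$ has degree $n$ and $G_n(0)=0$, every polynomial has the expansion
\begin{equation}\label{eq:expand}
F=F(0)+\sum_{m\ge1}\chi_mw_mF^{(m)}(e_m)\,G_m.
\end{equation}
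For $m\ne n$ we now define, with $\sigma_0=1$,
\begin{align}
q_N(n,m)=\frac{mw_m}{w_n}\bigg\{&\theta_m\sigma_{m-1}\phi(m-1)V_{m-1,n}(e_m)\notag\\
&+\int(1-y)^{m-1}\Big[\theta_m\int_0^yv_{m,n}(u)\,du+\tfrac{1-y}Nv_{m,n}(y)\Big]\Lambda^{\tau_m}(dy)\bigg\}.\label{eq:qN}
\end{align}
Thus $q_N(n,m)=0$ for $m>n+1$, and
\begin{equation}\label{eq:birth}
q_N(n,n+1)=\Big(1-\frac nN\Big)\frac{(n+1)w_{n+1}}{w_n}\,\sigma_n\phi(n).
\end{equation}
We choose $q_N(n,n)$ so that the rows sum to zero.

\begin{lem}\label{lem:key}
For every sequence $\sigma$, every $N\le\infty$ and every integer $1\le n\le N$,
\[
\cL_NG_n=\sum_mq_N(n,m)\,G_m.
\]
\end{lem}

\begin{proof}
Expand $\cL_NG_n$ by \eqref{eq:expand}. There is no constant term, and evaluation at $x=1$ shows that the coefficients sum to zero. It remains to identify the coefficient of $G_m$ for $m\ne n$.

Let $\sigma_m=1$. Then $e_m=0$ and $G_n^{(m)}(0)=0$, so the second term of \eqref{eq:der} vanishes for $F=G_n$. Inserting \eqref{eq:V} into the other two terms and multiplying by $\chi_mw_m$ gives \eqref{eq:qN}, because $\chi_m\chi_{m-1}=\sigma_{m-1}$ for $m\ge2$ and $\phi(0)=0$.

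The case $\sigma_m=-1$ follows by symmetry. Interchanging the types replaces $\phi$ by $-\phi$ and conjugates $\cL_N$ by $x\mapsto1-x$. Replacing $\sigma$ by $-\sigma$ turns $V_{m,n}(u)$ into $V_{m,n}(1-u)$ and $G_n(x)$ into $1-G_n(1-x)$, and leaves $w_n$ unchanged. Doing both changes neither the coefficients of the expansion nor the expression \eqref{eq:qN}.
\end{proof}

We call $\sigma$ \emph{admissible} if $\sigma_n\phi(n)\ge0$ for all $n<N$. Such a sequence always exists, and for it every term in \eqref{eq:qN} is nonnegative. Moreover $q_N(N,N+1)=0$.

\begin{defn}
For $N<\infty$ and admissible $\sigma$, the \emph{ancestral line-counting process} $A^N$ is the Markov chain on $[N]$ with rates $q_N$.
\end{defn}

\begin{theorem}\label{thm:duality}
Let $\Lambda^\oplus$ and $\Lambda^\ominus$ be arbitrary finite measures and let $\sigma$ be admissible.
\begin{enumerate}
\item[(i)] For all $t\ge0$, $x\in E_N$ and $n\in[N]$,
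\[
\E_x\big[S(X^N_t,n)\big]=\E_n\big[S(x,A^N_t)\big].
\]
\item[(ii)] Let $R_0$ have law $L(n,\cdot)$ and be independent of the ranked ancestral graph. From the graph and independent randomness one can construct $(A^N_t)_{t\le T}$, started at $n$ and without reference to the types, so that
\[
\P\big(R_t=r\mid A^N_u,\,u\le t\big)=L(A^N_t,r),\qquad t\le T,\ r\in[N].
\]
In particular, for every initial frequency $x$, the conditional probability given $A^N$ that the individual picked at time $T$ has type $\ominus$ is $S(x,A^N_T)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemmas \ref{lem:der} and \ref{lem:key}, together with \eqref{eq:KS} and the injectivity of $\cK$, give
\begin{equation}\label{eq:gendual}
\cB^NS(\cdot,n)=\sum_mq_N(n,m)S(\cdot,m).
\end{equation}
The state spaces are finite, so (i) follows by exponentiating.

If $R_0$ has law $L(n,\cdot)$, then \eqref{eq:siegmund} and (i) yield
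\[
\P(R_T\le Nx)=\E_x[S(X^N_T,n)]=\E_n[S(x,A^N_T)]
\]
for all $x\in E_N$ and $T>0$. Hence the generator $Q$ of $R$ satisfies $LQ=q_NL$. Add independent events without effect to the graph, so that the total rate $\gamma$ of events exceeds $\max_n|q_N(n,n)|$. Then $P=I+Q/\gamma$ is the transition matrix of $R$ at an event, $\widehat P=I+q_N/\gamma$ is stochastic, and $LP=\widehat PL$.

We now proceed as in \cite{DF}. Go through the events backwards in time. If $A^N=n$ just before an event and $R=r'$ just after it, move $A^N$ to $m$ with probability
\[
\widehat P(n,m)L(m,r')\big/(\widehat PL)(n,r').
\]
Suppose that before the event the conditional law of $R$, given the event times and the history of $A^N$, is $L(n,\cdot)$. Then the conditional probability that $(R,A^N)=(r',m)$ after the event is
\[
(LP)(n,r')\,\frac{\widehat P(n,m)L(m,r')}{(\widehat PL)(n,r')}=\widehat P(n,m)L(m,r'),
\]
where values $r'$ with vanishing denominator have probability zero. By induction, $A^N$ moves according to $\widehat P$ at the event times and $R$ has the stated conditional law. The last claim follows from \eqref{eq:siegmund} with $t=T$.
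\end{proof}

We stress that the construction in (ii) uses auxiliary randomness. The value $A^N_t$ is the size of a sample whose first member is distributed as the true ancestor. We do not claim that it is a function of the graph alone.

The next result recovers the duality of \cite{GKP} and determines how far the classical sampling function can be used.

\begin{prop}\label{prop:S0}
There is a Markov chain on $[N]$ dual to $X^N$ with respect to $S_0$ if and only if $\phi(n)\ge0$ for all $n<N$. In that case it is $A^N$ with $\sigma\equiv1$. It jumps from $n$ to $n+1$ at rate $(1-\frac nN)\phi(n)$, and from $n$ to $m<n$ at rate
\[
\int\Big[\frac nN\binom{n-1}{m-1}+\Big(1-\frac nN\Big)\binom n{m-1}y\Big]y^{n-m}(1-y)^{m-1}\Lambda^\ominus(dy).
\]
These are the rates found in \cite{GKP} under \eqref{eq:order}.
\end{prop}

\begin{proof}
For $\sigma\equiv1$ we have $w_n=1/n!$ and $V_{m,n}(u)=u^{n-m}/(n-m)!$. Insert this into \eqref{eq:qN} and use $m\binom nm=n\binom{n-1}{m-1}=(n-m+1)\binom n{m-1}$ to obtain the stated expressions. Identity \eqref{eq:gendual} holds whether or not $\sigma$ is admissible. The functions $S_0(\cdot,m)$, $m\in[N]$, are linearly independent, so any dual chain must have these rates. They are all nonnegative exactly under the stated condition.
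\end{proof}

\begin{example}\label{ex:cod}
Let $\Lambda^\oplus=\delta_1$ and $\Lambda^\ominus=\frac32\delta_{1/2}$. Then $\phi(1)=\frac14$ and $\phi(n)<0$ for $n\ge2$. For $N\ge3$, neither $X^N$ nor $1-X^N$ has a dual with respect to $S_0$. Theorem \ref{thm:duality} applies with $\sigma=(1,-1,-1,\dots)$, for which $G_2(x)=x^2$ and $G_3(x)=\frac32x^2-\frac12x^3$.
\end{example}

\section{Scaling limits}\label{sec:limit}

The limiting processes are indexed by triples $(\nu^\oplus,\nu^\ominus,s)$, where $\nu^\oplus,\nu^\ominus$ are arbitrary finite measures on $[0,1]$ and $s\in\R$. For $f\in C^2[0,1]$ let
\begin{align}
\cB f(x)={}&-sx(1-x)f'(x)+x\int\big[f(x+y(1-x))-f(x)-y(1-x)f'(x)\big]\frac{\nu^\ominus(dy)}{y^2}\notag\\
&+(1-x)\int\big[f(x-yx)-f(x)+yxf'(x)\big]\frac{\nu^\oplus(dy)}{y^2}.\label{eq:B}
\end{align}
Here and below, integrands (including the factor $y^{-2}$) are extended to $y=0$ by continuity. Atoms at $0$ therefore give diffusion terms.

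Up to parametrisation and atoms at $1$, these are the processes without immigration of \cite{CGP}, where existence and uniqueness are proved by other means. The limits in \cite{GKP} are driven by a measure $\Lambda(dy,dz)$ on $\{y,z\ge0,\ y+z\le1\}$. They are the special case in which $s=\int z\,d\Lambda$, $\nu^\ominus$ is the image of $y^2\Lambda$ under $y$, and $\nu^\oplus$ is the image of $(y+z)^2\Lambda$ under $y+z$.

We call a triple \emph{elementary} if $\nu^\tau(dy)=y^2\Lambda^\tau(dy)$ and $s=\psi^\oplus(1)-\psi^\ominus(1)$ for finite measures $\Lambda^\oplus,\Lambda^\ominus$. In that case $\cB=\cL_\infty$. Elementary triples are dense for weak convergence. Indeed, for small $\varepsilon>0$ take
\begin{equation}\label{eq:approx}
\Lambda^\tau(dy)=1_{\{y>\varepsilon\}}y^{-2}\nu^\tau(dy)+\varepsilon^{-2}\nu^\tau[0,\varepsilon]\,\delta_\varepsilon(dy),
\end{equation}
and add an atom at $\varepsilon^2$ to one of the two measures so that $\psi^\oplus(1)-\psi^\ominus(1)=s$. All first moments are $O(1/\varepsilon)$, so the added atom has second moment $O(\varepsilon)$. Consequently, an identity whose two sides are continuous in the triple needs to be checked only for elementary triples.

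For $k\ge2$ put
\[
d_k^\tau=\int\int_0^yu(1-u)^{k-2}\,du\,\frac{\nu^\tau(dy)}{y^2},\qquad
\lambda_k^\tau=k(k-1)d_k^\tau=\int\P(\Bin(k,y)\ge2)\,\frac{\nu^\tau(dy)}{y^2},
\]
and let $\lambda_1^\tau=0$. The sequence $d_k^\tau$ is nonincreasing and $\lambda_k^\tau$ is nondecreasing. For elementary triples,
\begin{equation}\label{eq:psi}
\frac{\psi^\tau(k-1)}{k-1}-\frac{\psi^\tau(k)}k=d_k^\tau,\qquad
\psi^\tau(k)=\lambda_k^\tau+k\int y(1-y)^{k-1}\Lambda^\tau(dy).
\end{equation}
We may therefore extend $\phi$ continuously to all triples by $\phi(0)=0$ and
\begin{equation}\label{eq:phi}
\phi(n)=n\Big(s+\sum_{k=2}^n(d_k^\ominus-d_k^\oplus)\Big).
\end{equation}
From \eqref{eq:der} and \eqref{eq:psi} we obtain, for every triple and every polynomial $F$,
\begin{align}
(\cB F)^{(m)}(0)={}&m\phi(m-1)F^{(m-1)}(0)-\big(\phi(m)+\lambda_m^\ominus\big)F^{(m)}(0)\notag\\
&+m\int(1-y)^{m-1}\int_0^y\big[F^{(m)}(u)-F^{(m)}(0)\big]du\,\frac{\nu^\ominus(dy)}{y^2}.\label{eq:derB}
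\end{align}

Now fix $\sigma$ with $\sigma_n\phi(n)\ge0$ for all $n$, and for $m\ne n$ define
\begin{equation}\label{eq:q}
q(n,m)=\frac{mw_m}{w_n}\bigg\{|\phi(m-1)|V_{m-1,n}(e_m)+\int(1-y)^{m-1}\int_0^yv_{m,n}(u)\,du\,\frac{\nu^{\tau_m}(dy)}{y^2}\bigg\}.
\end{equation}
These rates are nonnegative, and they are finite because $v_{m,n}(0)=0$. Again we let the rows sum to zero. Lemma \ref{lem:key} holds for any fixed sequence of signs, so by continuity in the triple
\begin{equation}\label{eq:BG}
\cB G_n=\sum_{m=1}^{n+1}q(n,m)G_m,\qquad n\in\N.
\end{equation}

Let $A$ be the minimal Markov chain on $\N$ with rates $q$. Its upward rates need not be bounded by a linear function, and $\phi$ is allowed to change sign infinitely often. The next statement, proved in Appendix \ref{app:expl}, therefore requires some care.

\begin{prop}\label{prop:expl}
For every triple the chain $A$ is non-explosive.
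\end{prop}

\begin{theorem}\label{thm:limit}
Let $(\nu^\oplus,\nu^\ominus,s)$ be any triple.
\begin{enumerate}
\item[(i)] The martingale problem for $(\cB,C^2[0,1])$ is well posed, and its solution $Y$ satisfies
\[
\E_x[G_n(Y_t)]=\E_n[G_{A_t}(x)],\qquad t\ge0,\ x\in[0,1],\ n\in\N.
\]
\item[(ii)] Let $X^N$ have reproduction measures $\Lambda_N^\oplus,\Lambda_N^\ominus$ such that, as $N\to\infty$,
\begin{equation}\label{eq:H}
\psi_N^\oplus(1)-\psi_N^\ominus(1)\to s,\qquad
y^2\Lambda_N^\tau(dy)+\tfrac2N\psi_N^\tau(1)\,\delta_0(dy)\to\nu^\tau(dy)\quad\text{weakly}.
\end{equation}
If $X^N_0\to x$, then $X^N$ converges weakly in the Skorokhod space to $Y$ started at $x$. If moreover the admissible sequences satisfy $\sigma^N_n\to\sigma_n$ for each $n$, then $A^N$ converges weakly to $A$ from any fixed initial state. This last condition is automatic when $\phi$ has no zero in $\N$.
\end{enumerate}
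Every triple arises as a limit in \eqref{eq:H}.
\end{theorem}

The proof is given in Appendix \ref{app:limit}. As an example, let $\nu^\tau=c^\tau\delta_0$. Then $Y$ is Gillespie's diffusion, and $\phi(n)=sn+\binom n2(c^\ominus-c^\oplus)$. If $s>0$ and $c^\oplus>c^\ominus$, the fitter type has the larger offspring variance and $\phi$ changes sign. The candidate moment duals of $Y$ and of $1-Y$ then both have negative rates, while Theorem \ref{thm:limit} still applies.

\section{The probability of fixation}\label{sec:fix}

Assume that $\nu^\oplus+\nu^\ominus\ne0$. After interchanging the types if necessary, we may also assume $s\ge0$. Define
\begin{equation}\label{eq:sstar}
s^*=\int\frac{\nu^\oplus(dy)}y+\int\frac{-\log(1-y)-y}{y^2}\,\nu^\ominus(dy)\in(0,\infty],
\end{equation}
where the integrands take the values $\infty$ and $\frac12$ at $y=0$. For $\nu^\oplus=\nu^\ominus$ this is the threshold of \cite{Fou,Gri}. For the limits considered in \cite{GKP} we have $s<s^*$ whenever $\nu^\ominus\ne0$. Let
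\[
n_0=\inf\{n\ge1:\phi(n)=0\}\in\N\cup\{\infty\}.
\]

\begin{theorem}\label{thm:fix}
The limit $Y_\infty=\lim_{t\to\infty}Y_t$ exists and lies in $\{0,1\}$ almost surely. Let $p(x)=\P_x(Y_\infty=1)$.
\begin{enumerate}
\item[(i)] If $s\ge s^*$, then $p(x)=0$ for all $x<1$.
\item[(ii)] If $s<s^*$, then the law of $A_t$ started at $1$ converges to a probability measure $\pi$ on $\N$, and
\[
p(x)=\sum_{n\ge1}\pi_nG_n(x).
\]
In particular $0<p<1$ on $(0,1)$.
\item[(iii)] If $s<s^*$, then $p$ is real analytic on $(0,1)$, and
\[
\sgn p^{(m)}(x)=\prod_{j=1}^{m-1}\sgn\phi(j)\qquad\text{for all }x\in(0,1),\ m\ge1.
\]
In particular $p$ is a polynomial if and only if $n_0<\infty$, and then its degree is $n_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\cB x=-sx(1-x)\le0$, the process $Y$ is a bounded supermartingale and converges. For $f\in C^2[0,1]$ the integrals $\int_0^t\E_x[\cB f(Y_u)]\,du$ are bounded in $t$, so $\E_x[\cB f(Y_\infty)]=0$. If $s>0$, take $f(x)=x$. If $s=0$, take $f(x)=x^2$, for which
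\[
\cB f(x)=x(1-x)\big((1-x)\nu^\ominus[0,1]+x\,\nu^\oplus[0,1]\big).
\]
In both cases we conclude that $Y_\infty\in\{0,1\}$.

(i) For $c\in(0,1)$ let $f(x)=-\log(1-cx)$ and $\eta=(1-x)f'(x)\in[0,1]$. The function $h(y)=-\log(1-y)-y$ is convex with $h(0)=0$. Hence the first bracket in \eqref{eq:B} equals $h(\eta y)\le\eta h(y)$. The second bracket is at most $yxf'(x)$, since $f$ is increasing. Therefore $\cB f(x)\le x\eta(s^*-s)\le0$. It follows that
\[
p(x)\log\frac1{1-c}\le f(x)\le\log\frac1{1-x},
\]
and we let $c\uparrow1$.

(ii) By Theorem \ref{thm:limit}, $p(x)=\lim_t\E_x[Y_t]=\lim_t\E_1[G_{A_t}(x)]$. So it suffices to prove that the law of $A_t$ converges. If $n_0<\infty$, the chain stays in $[n_0]$ and can reach $n_0$ from each of these states. Its law then converges, and $\pi_{n_0}>0$.

Now let $n_0=\infty$, so that $s>0$ and all upward rates are positive. We claim that for some $K$ the chain started at $K+1$ enters $[K]$ in finite mean time. The mean time to reach $K+1$ from any state in $[K]$ is finite, because upward jumps have size one. The claim therefore implies that $K+1$ is positive recurrent and is reached from $1$. The law of $A_t$ then converges, and the limit $\pi$ charges all states $n>K$.

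Suppose first that $\phi$ takes a negative value, and let $K\ge2$ be the first index with $\phi(K)<0$. Then $\sigma_1=\dots=\sigma_{K-1}=1$, so $Kw_K=w_{K-1}$, and $e_K=1$. For $n>K$, \eqref{eq:V} gives $w_n\le w_{K-1}V_{K-1,n}(1)$. Keeping only the first term of \eqref{eq:q}, we get
\[
q(n,K)\ge\phi(K-1)>0\qquad\text{for all }n>K,
\]
which proves the claim.

Suppose next that $\phi(n)>0$ for all $n$, so that $G_n(x)=x^n$. Let
\[
H(n)=\sum_{j=1}^{n-1}\frac1j=\int_0^1\frac{x-x^n}{x(1-x)}\,dx.
\]
By \eqref{eq:BG}, $qH(n)=-\int_0^1\frac{\cB G_n(x)}{x(1-x)}\,dx$. For elementary triples,
\[
\frac{\cB F(x)}{x(1-x)}=\int\int_0^yF'(x+u(1-x))\,du\,\Lambda^\ominus(dy)-\int\int_0^yF'(x-ux)\,du\,\Lambda^\oplus(dy).
\]
Integrating over $x$ with $F=G_n$ and then passing to general triples, we find $qH(n)=s-s_n$, where
\[
s_n=\int\int_0^y\frac{u-u^n}{1-u}\,du\,\frac{\nu^\ominus(dy)}{y^2}+\int\int_0^y\big(1-(1-u)^{n-1}\big)\,du\,\frac{\nu^\oplus(dy)}{y^2}.
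\]
By monotone convergence $s_n\uparrow s^*$. Hence there are $K\ge1$ and $\varepsilon>0$ with $qH(n)\le-\varepsilon$ for $n>K$. By Dynkin's formula, the mean time to enter $[K]$ from $K+1$ is at most $H(K+1)/\varepsilon$.

(iii) We show by induction on $m$ that
\[
p^{(m)}(x)=\chi_m\sum_{n\ge m}\frac{\pi_n}{w_n}V_{m,n}(x),
\]
with locally uniform convergence on $(0,1)$. By \eqref{eq:V} and the previous step (by (ii) if $m=1$), the series has a finite integral over each compact subinterval. Its terms are nonnegative and monotone in the same direction. Hence it converges locally uniformly, which justifies the termwise differentiation. The sum is positive on $(0,1)$ if $m\le n_0$ and vanishes otherwise. This gives the signs. Analyticity follows from Bernstein's theorem (see \cite{Boas}): a smooth function on an open interval, each of whose derivatives has a constant sign there, is real analytic.
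\end{proof}

In particular $p(x)<x$ on $(0,1)$ whenever $s>0$. The direction of the selective advantage is thus decided by $\phi(1)$ alone, and the later values of $\phi$ govern the shape of $p$. In Example \ref{ex:cod} the limiting fixation probability has $p'>0$ and $p''>0$, and the higher derivatives alternate in sign, starting with $p'''<0$.

The weights $\pi_n$ can be computed by a recursion with nonnegative terms only.

\begin{prop}\label{prop:rec}
Let $s<s^*$ and $n_0=\infty$. For $M\ge2$ define $\mu^M_M,\mu^M_{M-1},\dots,\mu^M_1$ successively by
\begin{equation}\label{eq:rec}
q(n,n+1)\,\mu^M_n=1+\sum_{m=n+1}^M\mu^M_m\sum_{j=1}^nq(m,j).
\end{equation}
Then $\mu^M/\sum_n\mu^M_n\to\pi$ in $\ell^1$. Hence, uniformly on $[0,1]$,
\[
p(x)=\lim_{M\to\infty}\frac{\sum_{n=1}^M\mu^M_nG_n(x)}{\sum_{n=1}^M\mu^M_n}.
\]
If $n_0<\infty$, the quotient equals $p(x)$ exactly when we take $M=n_0$, set $\mu^M_M=1$, and use \eqref{eq:rec} for $n<M$ without the summand $1$.
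\end{prop}

\begin{proof}
Let $n_0=\infty$, and redirect the jump of $A$ from $M$ to $M+1$ to the state $1$. This gives an irreducible chain on $[M]$. Normalise its invariant measure so that the flux along the redirected jump is $1$. Equating the fluxes into and out of $[n]$ gives \eqref{eq:rec}.

Let $o=K+1$ be the positive recurrent state found above, and let $M>o$. The invariant measure is proportional to the mean occupation measure of a cycle from $o$ to $o$. This cycle agrees with that of $A$ unless $A$ visits $M+1$ during it, an event whose probability tends to zero. On that event the cycle is completed by a passage from $1$ to $o$, whose mean duration is finite and does not depend on $M$. By dominated convergence, the mean occupation measures converge in $\ell^1$ to that of $A$, which is proportional to $\pi$.

If $n_0<\infty$, the same flux balance applies directly to $A$ on $[n_0]$.
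\end{proof}

\begin{remark}
The last case also covers finite populations in which $\Lambda^\oplus+\Lambda^\ominus$ charges $(0,1]$. With $M=\min(n_0,N)$, and with $q_N$ and $S(x,n)$ in place of $q$ and $G_n(x)$, the quotient is the exact fixation probability of $X^N$, by Theorem \ref{thm:duality}.
\end{remark}

\begin{remark}
The series $(e^2-1)^{-1}\sum_n2^nH_n(x)/n!$ for $p$ in \cite[Section 7]{GKP} is derived formally, and it can diverge. In the notation used there, let $\Lambda$ be proportional to $\delta_{(1,0)}+\alpha\delta_{(0,1)}$. The identity defining the polynomials $h_n$, with the normalisation $H_n(1)=1$, becomes
\[
H_1(x)=x,\qquad H_{n+1}(x)=x-\tfrac\alpha2(n+1)(1-x)H_n(x).
\]
With $\beta=\alpha(1-x)$ this gives $2^nH_n(x)/n!=x\sum_{k=1}^n(-\beta)^{n-k}2^k/k!$, which does not tend to zero if $x>0$ and $\beta\ge1$. In the same example $\pi$ is geometric, and Theorem \ref{thm:fix} gives $p(x)=x/(1+\alpha(1-x))$ for all $x$.
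\end{remark}

\appendix

\section{Proof of Proposition \ref{prop:expl}}\label{app:expl}

We construct a function $W\ge1$ with $W(n)\to\infty$ and $qW\le CW$ for some constant $C$. If $T_M$ denotes the hitting time of $M>n$, it then follows that
\[
\P_n(T_M\le t)\le e^{Ct}W(n)/W(M)\to0\qquad\text{as }M\to\infty,
\]
which is the assertion.

Call $a\in\N$ a \emph{turning point} if $a=1$ or $\sigma_a\ne\sigma_{a-1}$. Call it \emph{late} if it is not among the five smallest turning points. Define
\[
W_a(n)=\frac{w_a}{w_n}V_{a,n}(1-e_a),\qquad W=\sum_{a\text{ turning point}}W_a.
\]
We have $W_a(n)=0$ for $n<a$ and $W_a(a)=1$. Since $V_{a,n}$ is maximal at $1-e_a$, \eqref{eq:V} gives $W_a(n)\ge1$ for $n\ge a$. Thus $W\ge1$, and $W(n)\to\infty$ if there are infinitely many turning points. If there is a last one, $a$, then
\[
W_a(n)=w_a\Big/\int_{\cP_a}|u_a-e_a|^{n-a}\,du\to\infty.
\]

\smallskip\noindent\emph{Step 1: the drift of $W_a$.}
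Fix a turning point $a$. By the symmetry used in Lemma \ref{lem:key} we may assume $\sigma_a=-1$. We write $d_k,\lambda_k$ for $d_k^\ominus,\lambda_k^\ominus$, and $d_k',\lambda_k'$ for $d_k^\oplus,\lambda_k^\oplus$.

Since $W_a(n)=\chi_aw_aG_n^{(a)}(0)$, identity \eqref{eq:BG} gives $qW_a(n)=\chi_aw_a(\cB G_n)^{(a)}(0)$. For $n\ge a$ the first term of \eqref{eq:derB} vanishes, because either $a=1$ or $e_{a-1}=0$. Hence, for $n\ge a$,
\begin{gather}
qW_a(n)=\big(|\phi(a)|-\kappa_n\big)W_a(n),\label{eq:drift}\\
\kappa_n=\lambda_a+a\int(1-y)^{a-1}\int_0^y\Big[1-\frac{V_{a,n}(u)}{V_{a,n}(0)}\Big]du\,\frac{\nu^\ominus(dy)}{y^2}\ \ge\ \lambda_a.\notag
\end{gather}
Moreover $qW_a(a-1)=q(a-1,a)$, and $qW_a(n)=0$ for $n<a-1$.

\smallskip\noindent\emph{Step 2: late turning points have nonpositive drift.}
Let $a$ be late and let $c\ge5$ be the preceding turning point. Then $\phi(c-1)\le0\le\phi(a-1)$. By \eqref{eq:phi} and the monotonicity of $d'_k$ and $\lambda_k$,
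\[
(a-c)\,d_a'\le\sum_{k=c}^{a-1}d_k'\le\sum_{k=c}^{a-1}d_k\le\lambda_a\sum_{k=c}^{a-1}\frac1{k(k-1)}=\frac{(a-c)\lambda_a}{(c-1)(a-1)}.
\]
Since $\phi(a)\le0\le\phi(a-1)$, \eqref{eq:phi} also gives $|\phi(a)|\le a(d_a'-d_a)$. In particular $\lambda_a'\ge\lambda_a$, and
\[
|\phi(a)|\le\frac{a\lambda_a}{(c-1)(a-1)}\le\frac{\lambda_a}2.
\]
By \eqref{eq:drift},
\begin{equation}\label{eq:neg}
qW_a(n)\le-\tfrac12\kappa_nW_a(n)\le0,\qquad n\ge a.
\end{equation}

\smallskip\noindent\emph{Step 3: this drift absorbs the entrance into the next turning point.}
Let $a$ be late, suppose that there is a next turning point $b$, and put $\ell=b-a$. Then
\[
V_{a,b-1}(u)=\frac{(1-u)^{\ell-1}}{(\ell-1)!},\qquad V_{a,b}(u)=\frac{(1-u)^\ell}{\ell!}.
\]
For elementary triples, the second identity in \eqref{eq:psi} gives
\[
\kappa_{b-1}=\psi^\ominus(a)-\frac a\ell\big(\psi^\ominus(b-1)-\psi^\ominus(a-1)\big).
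\]
By the first identity in \eqref{eq:psi} and continuity, we obtain for all triples
\begin{equation}\label{eq:kappa}
\kappa_{b-1}=\frac a\ell\Big[(a-1)d_a+(b-1)\sum_{k=a+1}^{b-1}d_k\Big]\ge a(b-2)\,d_b.
\end{equation}
On the other hand $\phi(b-1)\le0\le\phi(b)$. Using \eqref{eq:phi} and $\lambda_b'\ge\lambda_a'\ge\lambda_a\ge a(a-1)d_b$, we get
\[
b|\phi(b-1)|\le\lambda_b-\lambda_b'\le\big(b(b-1)-a(a-1)\big)d_b=\ell(a+b-1)\,d_b.
\]
By \eqref{eq:V} we have $w_b\le w_a/\ell!$, while $W_a(b-1)=w_a/((\ell-1)!\,w_{b-1})$. Therefore
\[
q(b-1,b)=b|\phi(b-1)|\frac{w_b}{w_{b-1}}\le(a+b-1)\,d_b\,W_a(b-1).
\]
Since $6\le a<b$, we have $2(a+b-1)\le a(b-2)$. Together with \eqref{eq:neg} and \eqref{eq:kappa} this yields
\begin{equation}\label{eq:absorb}
qW_a(b-1)+q(b-1,b)\le0.
\end{equation}

\smallskip\noindent\emph{Conclusion.}
We have
\[
qW(n)=\sum_{a\le n}qW_a(n)+q(n,n+1)\,1_{\{n+1\text{ is a turning point}\}},
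\]
where the sum runs over turning points. By \eqref{eq:drift}, each of the first five turning points contributes at most $|\phi(a)|W_a(n)$. By \eqref{eq:neg}, the late ones contribute nonpositive terms. By \eqref{eq:absorb}, the last term is absorbed by one of these, except for at most five values of $n$. Hence $qW\le CW$. \qed

\section{Proof of Theorem \ref{thm:limit}}\label{app:limit}

\noindent\emph{Duality and uniqueness.}
Let $Y$ be any solution of the martingale problem, and put $u(t,n)=\E[G_n(Y_t)]\in[0,1]$. By \eqref{eq:BG}, $\partial_tu(t,n)=\sum_mq(n,m)u(t,m)$. Hence $r\mapsto u(t-r,A_r)$, stopped at $T_M$, is a bounded martingale on $[0,t]$. Letting $M\to\infty$ and using Proposition \ref{prop:expl}, we get
\[
u(t,n)=\E_n[u(0,A_t)].
\]
This is the duality. The functions $1,G_1,G_2,\dots$ span the polynomials, so the law of $Y_t$ is determined by that of $Y_0$. Uniqueness of the one-dimensional distributions for all initial laws implies uniqueness in law and the Markov property \cite[Theorem 4.4.2]{EK}.

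\smallskip\noindent\emph{Convergence of the frequency processes.}
Assume \eqref{eq:H}, and let $F$ be a polynomial. The second moments of $\Lambda_N^\tau$ are bounded. Expand the terms of \eqref{eq:LN} that carry a factor $1/N$ to first order in $y$. They contribute
\[
\frac{x(1-x)}N\Big[\big((1-x)\psi_N^\ominus(1)+x\psi_N^\oplus(1)\big)F''(x)+\big(\psi_N^\oplus(1)-\psi_N^\ominus(1)\big)F'(x)\Big]+O(1/N).
\]
The term with $F'$ is $O(1/N)$. The term with $F''$ is exactly the contribution to \eqref{eq:B} of the atoms at $0$ in \eqref{eq:H}. Thus $\cL_NF\to\cB F$ uniformly, and these are polynomials of bounded degree.

We have $\cK^{-1}x^n=S_0(x,n)=x^n+O(1/N)$ uniformly on $E_N$. By Lemma \ref{lem:der}, the functions $f_N=\cK^{-1}F$ therefore satisfy
\[
\sup_{E_N}|f_N-F|\to0,\qquad\sup_{E_N}|\cB^Nf_N-\cB F|\to0.
\]
The state space is compact and the polynomials form a dense algebra in $C[0,1]$. By the standard criterion \cite[Theorems 3.9.1 and 3.9.4]{EK}, the sequence $(X^N)$ is relatively compact. Every limit point solves the martingale problem for $\cB$ on polynomials. It then does so on $C^2[0,1]$, since $\|\cB f\|_\infty\le C\|f\|_{C^2}$. Uniqueness gives the convergence.

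The measures \eqref{eq:approx} with $\varepsilon=N^{-1/2}$, including the added atom, satisfy \eqref{eq:H}. So every triple arises as a limit, and solutions exist for every triple.

\smallskip\noindent\emph{Convergence of the ancestral processes.}
By \eqref{eq:psi} and \eqref{eq:H} we have $\phi_N(n)\to\phi(n)$. Hence $\sigma_n^N\to\sigma_n$ whenever $\phi(n)\ne0$. Suppose that this convergence holds for all $n$. For fixed $n$ and large $N$, the polynomials $G_1,\dots,G_{n+1}$ then do not depend on $N$. From $\cL_NG_n\to\cB G_n$ we obtain $q_N(n,m)\to q(n,m)$ for all $m$. Therefore the chains stopped at $T_M$ converge for each $M$, and Proposition \ref{prop:expl} allows us to remove the stopping. \qed

\end{document}
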